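\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\title[An entropy proof of the logarithmic bounds]
{An entropy proof of the logarithmic bounds for isoperimetry and slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \textit{We give a short proof of Klartag's
bound $C\sqrt{\log n}$ for the Kannan--Lov\'asz--Simonovits (KLS)
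constant, and hence for the slicing constant. The proof is Herbst's
argument, applied to the Hessian of the moment potential in an extremal
linear position.}

\medskip
\noindent\textbf{Keywords.} Log-concave measures, moment map, matrix entropy.

\section{Introduction}

Let $L_n$ be the least number such that every convex body of volume one
in $\RR^n$ has a hyperplane section of $(n-1)$-dimensional volume at
least $1/L_n$. The question of whether $L_n$ is bounded is Bourgain's
slicing problem. In 2023 Klartag \cite{K23} obtained the following
estimate.

\begin{theorem}\label{thm_slicing}
There is a universal constant $C$ with $L_n\le C\sqrt{\log n}$ for all
$n\ge2$.
\end{theorem}

He deduced it from an isoperimetric inequality. A probability measure
$\mu$ on $\RR^n$ with density $e^{-V}$ is \emph{log-concave} if
$V:\RR^n\to\RR\cup\{+\infty\}$ is convex. It is \emph{isotropic} if it
has mean zero and identity covariance. Let $\psi_\mu$ be the least
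constant such that
\[
 \min\{\mu(A),1-\mu(A)\}\le\psi_\mu\int_{\partial A}e^{-V}
\]
for all open sets $A$ with smooth boundary. The KLS constant $\psi_n$ is
the supremum of $\psi_\mu$ over isotropic, log-concave $\mu$ on $\RR^n$.
Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that it is
bounded. Eldan and Klartag \cite{EK} showed that $L_n\le C\psi_n$, so
Theorem \ref{thm_slicing} is a consequence of the main theorem of
\cite{K23}, which we reprove here.

\begin{theorem}\label{thm_kls}
There is a universal constant $C$ with $\psi_n\le C\sqrt{\log n}$ for all
$n\ge2$.
\end{theorem}

The original proof rests on Eldan's stochastic localization \cite{Eldan},
as do the earlier bounds of Lee and Vempala \cite{LV}, Chen \cite{Chen},
and Klartag and Lehec \cite{KL22}. Both logarithms have since been
removed. For slicing this was done by Klartag and Lehec \cite{KL25} using
a bound of Guan, and Kipp and Milman \cite{KM} have a short direct proof.
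The KLS conjecture was proved by Bizeul, Klartag and Lehec \cite{BKL},
Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan
\cite{BK}. The simplest proof known to us is the one presented by
E.~Milman \cite{M26}. Like ours, it uses the moment map.

Call an isotropic measure $\mu=e^{-V}dy$ \emph{regular} if $V$ is smooth
on $\RR^n$ and $\eps\,\id\le\nabla^2V\le\eps^{-1}\id$ for some
$0<\eps<1$. In this case there is a smooth convex function $\vphi$ on
$\RR^n$ such that the \emph{moment map} $\nabla\vphi$ pushes the
probability measure $\nu=e^{-\vphi}dx$ forward to $\mu$, and
\begin{equation}\label{eq_bounds}
 \eps\,\id\le H\le\eps^{-1}\id,\qquad\text{where }H=\nabla^2\vphi .
\end{equation}
Existence is due to Cordero-Erausquin and Klartag \cite{CEK}. For
smoothness and \eqref{eq_bounds} see Fathi and Mikulincer
\cite[Proposition 4.4]{FM} and the summary in \cite[Section 2]{M26}.
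Theorem \ref{thm_kls} follows in a few lines from the next inequality,
with $B=\id$ and $p=1+\log n$.

\begin{theorem}\label{thm_moments}
Let $\mu$ be regular. Then for every $p\ge1$ and $B\in\RR^{n\times n}$,
\[
 \int\Tr\,(BHB^T)^p\,d\nu\le p^p\,\Tr\,(BB^T)^p .
\]
\end{theorem}

At $p=1$ this is an equality, and we would like to differentiate in $p$,
as in the arguments of Gross and Herbst (see \cite[Chapter 5]{BGL}). For
matrices there is an obstacle: the entropy of $H^p$ involves the whole
matrix $\int H^pd\nu$, and not only its trace. This is why we allow an
arbitrary $B$. For the worst $B$, the first-order condition determines
the corresponding matrix up to a scalar, and the classical argument goes
through.

The proof uses no stochastic localization, no improved Lichnerowicz
inequality and no bootstrap in $\psi_n$. It shares with \cite{M26} the
two standard formulas \eqref{eq_MA} and \eqref{eq_ric}. There they are
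followed by a matrix Kato inequality, an extremal problem in a Sobolev
space of matrix fields, a variance estimate for the extremizer and
several duality steps. Here they are followed by the Bakry--\'Emery
inequality, one integration by parts, and a first derivative test in
finitely many variables. The longer argument of \cite{M26} gives a
dimension-free bound, which ours does not.

Theorem \ref{thm_moments} has close predecessors. The case $p=2$, with
the sharp constant $2$ in place of $4$, is due to Chen and Klartag
\cite{CK} for $B=\id$, and to Letwin \cite{Letwin} and Bizeul
\cite{Bizeul} in general. Moreover, Milman \cite[Section 1.2]{M26} states
without proof that standard moment map arguments give
$\int\exp(\|H\|_{op}/2)\,d\nu\le Cn$, and he notes that this recovers
Theorem \ref{thm_kls}. Thus the idea of passing through $\|H\|_{op}$ is
not new. Our contribution is the proof of Theorem \ref{thm_moments}; we
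do not know how it compares with the unpublished argument behind that
remark.

Theorem \ref{thm_moments} is proved in Section \ref{sec2} and Theorem
\ref{thm_kls} in Section \ref{sec3}. Inequalities between symmetric
matrices refer to quadratic forms, and $\Tr\,(A)^p$ means $\Tr(A^p)$.
Derivatives, integrals and semigroups act on matrices entry by entry. The
letter $C$ denotes a universal constant.

\section{Matrix entropy in an extremal position}\label{sec2}

Fix a regular measure $\mu$. We begin with standard facts, which go back
to Klartag \cite{K14} and Kolesnikov \cite{Kol}. Integration by parts and
isotropy give
\begin{equation}\label{eq_mean}
 \int H\,d\nu=\int\nabla\vphi\otimes\nabla\vphi\,d\nu=\id .
\end{equation}
View $H$ as a Riemannian metric on $\RR^n$. It is complete by
\eqref{eq_bounds}, and the vector fields
$D_k=\sum_j(H^{-1/2})_{kj}\partial_j$ form an orthonormal frame. Write
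$Du=(D_1u,\dots,D_nu)$. The weighted Laplacian
$Lu=e^{\vphi}\operatorname{div}(e^{-\vphi}H^{-1}\nabla u)$ satisfies
$\int vLu\,d\nu=-\int Du\cdot Dv\,d\nu$ when $u$ or $v$ has compact
support. Put $V''=(\nabla^2V)\circ\nabla\vphi$. Differentiating the
equation $\log\det H=V(\nabla\vphi)-\vphi$ twice gives
\begin{equation}\label{eq_MA}
 LH+H=HV''H+Q,\qquad\text{where }Q=\sum_k(D_kH)H^{-1}(D_kH).
\end{equation}
The Bakry--\'Emery Ricci tensor of $L$ is
\begin{equation}\label{eq_ric}
 \Ric=\tfrac12H+\tfrac12HV''H+\tfrac14Q\ \ge\ \tfrac12H .
\end{equation}
Both computations are reproduced in the Appendix.

Let $P_t=e^{tL}$, and let $X_t$ be the diffusion with generator $L$
started at $x$, so that $P_tu(x)=\EE u(X_t)$. We use \eqref{eq_ric}
through the classical derivative formula; see \cite{EL} or
\cite[Sections 2.2--2.3]{Wang}. On a complete weighted manifold whose
Ricci tensor is at least half the metric, there is a random matrix
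$W=W(t,x)$ such that for all $u\in C_c^\infty$,
\begin{equation}\label{eq_der}
 D(P_tu)(x)=\EE\,[\,W\,Du(X_t)\,],\qquad \|W\|_{op}\le e^{-t/2}.
\end{equation}

A \emph{matrix density} is a smooth function $M$ from $\RR^n$ to the
symmetric $m\times m$ matrices whose eigenvalues stay in a compact subset
of $(0,\infty)$. Set $\bar M=\int M\,d\nu$ and
\begin{align*}
 \Ent(M)&=\int\Tr(M\log M)\,d\nu-\Tr(\bar M\log\bar M),\\
 I(M)&=\int\sum_k\Tr\big(D_kM\,D_k(\log M)\big)\,d\nu .
\end{align*}
Recall the chain rule for a smooth function $h$ of a symmetric matrix. In
an orthonormal basis in which
$M(x)=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$, we have at $x$
\begin{equation}\label{eq_chain}
 (D_kh(M))_{ij}=h[\lambda_i,\lambda_j]\,(D_kM)_{ij},
\end{equation}
where $h[a,b]=\int_0^1h'(sa+(1-s)b)\,ds$ is the divided difference. We
also fix cutoffs $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\RR^n)$
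takes values in $[0,1]$ and equals one near the origin.

The first lemma is the matrix version of the Bakry--\'Emery inequality,
due to Li, Junge and LaRacuente \cite{LJL}; see also Gao and Gordina
\cite{GG}. We include a proof. The convexity it uses is Lieb's
\cite{Lieb}, and we verify it in the manner of Lesniewski and Ruskai
\cite{LR}.

\begin{lemma}\label{lem_lsi}
Every matrix density satisfies $\Ent(M)\le I(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq_chain}, the integrand of $I(M)$ is $\sum_k\Phi(M,D_kM)$,
where, in an eigenbasis of $M$,
\begin{align*}
 \Phi(M,A)&=\int_0^1\sum_{i,j}
   \frac{A_{ij}^2}{s\lambda_i+(1-s)\lambda_j}\,ds\\
 &=\int_0^1\sup_{Y\in\RR^{m\times m}}
   \Tr\big(2AY^T-sY^TMY-(1-s)YMY^T\big)\,ds .
\end{align*}
The first expression is a positive quadratic form in $A$. The second
shows that $\Phi$ is jointly convex in $(M,A)$.

Suppose first that $M=\id$ outside a compact set, and put $M_t=P_tM$. By
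\eqref{eq_der} and Jensen's inequality, at the point $x$,
\begin{align*}
 \sum_k\Phi(M_t,D_kM_t)
 &\le\EE\sum_k\Phi\Big(M(X_t),\sum_lW_{kl}D_lM(X_t)\Big)\\
 &\le e^{-t}P_t\Big(\sum_l\Phi(M,D_lM)\Big).
\end{align*}
Since $\nu$ is invariant, $I(M_t)\le e^{-t}I(M)$. The functions
$M_t^{\pm1}$, $D_kM_t$ and $LM_t=P_tLM$ are bounded, so we may integrate
by parts and obtain $\frac{d}{dt}\Ent(M_t)=-I(M_t)$. Also $M_t\to\bar M$
pointwise as $t\to\infty$, by \eqref{eq_der}. Hence
$\Ent(M)=\int_0^\infty I(M_t)\,dt\le I(M)$.

In general we may assume that $I(M)<\infty$, which means that each $D_kM$
is in $L^2(\nu)$. Apply the previous case to $\chi_RM+(1-\chi_R)\id$ and
let $R\to\infty$, using dominated convergence.
\end{proof}

\begin{lemma}\label{lem_fisher}
Let $B\in\RR^{m\times n}$ have rank $m$, let $G=BHB^T$, and let $q\ge1$.
Then
\[
 I(G^q)<q\int\Tr G^q\,d\nu .
\]
\end{lemma}

\begin{proof}
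By \eqref{eq_bounds}, $G$ is a matrix density and $HV''H\ge\eps^2H$.
Moreover $H^{-1}\ge B^TG^{-1}B$, because $H^{1/2}B^TG^{-1}BH^{1/2}$ is an
orthogonal projection. Thus \eqref{eq_MA} gives
\[
 LG+(1-\eps^2)G\ge\sum_k(D_kG)G^{-1}(D_kG).
\]
Multiply by $G^{q-1}$ and take the trace. The function $u=q^{-1}\Tr G^q$
satisfies $Lu=\Tr(G^{q-1}LG)+\sum_k\Tr(D_k(G^{q-1})D_kG)$, and
$D_k(G^q)=D_k(G^{q-1})G+G^{q-1}D_kG$. Therefore
\begin{equation}\label{eq_J}
 Lu+(1-\eps^2)\Tr G^q\ \ge\ J:=\sum_k\Tr\big(D_k(G^q)\,G^{-1}D_kG\big).
\end{equation}
Let $h(a)=a^q$. In an eigenbasis of $G$, formula \eqref{eq_chain} and
symmetry in $i,j$ yield
\begin{equation}\label{eq_Jsum}
 J=\sum_{i,j,k}h[\lambda_i,\lambda_j]\,
   \frac{\lambda_i^{-1}+\lambda_j^{-1}}{2}\,(D_kG)_{ij}^2 .
\end{equation}
Since $1/a$ is convex, $\log[a,b]\le(a^{-1}+b^{-1})/2$. Hence
$J\ge\sum_k\Tr(D_k(G^q)D_k(\log G))$, and so $I(G^q)\le q\int J\,d\nu$.

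It remains to integrate \eqref{eq_J}. By \eqref{eq_Jsum} and the bounds
on $G$, the function $|Du|^2$ is at most a constant multiple of $J$.
Multiplying \eqref{eq_J} by $\chi_R^2$ and integrating by parts, we get
\[
 \int\chi_R^2J\,d\nu\le(1-\eps^2)\int\Tr G^q\,d\nu
   +\frac KR\Big(\int\chi_R^2J\,d\nu\Big)^{1/2}
\]
with $K$ independent of $R$. Letting $R\to\infty$ gives
$\int J\,d\nu\le(1-\eps^2)\int\Tr G^q\,d\nu$.
\end{proof}

We now optimize over $B$. Suprema of this type define Pisier's
non-commutative mixed norms, and their derivatives in the exponent were
related to entropy by Devetak, Junge, King and Ruskai \cite{DJKR} and by
Beigi and King \cite{BeK}. We need only the following direct computation.

\begin{proof}[Proof of Theorem \ref{thm_moments}]
For $q\ge1$ and $B\ne0$ set
\[
 r(q,B)=\frac{\int\Tr\,(BHB^T)^q\,d\nu}{\Tr\,(BB^T)^q},
 \qquad F(q,B)=\frac{\log r(q,B)}{q}-\log q .
\]
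We must show that $F(p,B)\le0$. The function $F$ is continuous and
invariant under scaling of $B$, so it attains its maximum over
$[1,p]\times(\RR^{n\times n}\setminus\{0\})$ at some point $(q,B)$. By
\eqref{eq_mean} we have $F(1,\cdot)=0$. It therefore suffices to rule out
$q>1$.

Suppose that $q>1$, so that $\partial_qF(q,B)\ge0$. Multiplying $B$ on
the left by an orthogonal matrix and deleting zero rows does not change
$r$. We may thus assume that $B$ is an $m\times n$ matrix of rank $m$
which maximizes $r(q,\cdot)$ among non-zero matrices of that size. Write
\[
 G=BHB^T,\qquad S=BB^T,\qquad Z=\int\Tr G^q\,d\nu=r\Tr S^q .
\]
For every symmetric $m\times m$ matrix $A$,
\[
 0=\frac{d}{ds}\Big|_{s=0}\log r(q,e^{sA}B)
  =\frac{2q}{Z}\,\Tr\Big[A\Big(\int G^q\,d\nu-rS^q\Big)\Big].
\]
Hence $\int G^q\,d\nu=rS^q$. Substituting this in the definition of
entropy,
\[
 \frac{\Ent(G^q)}{Z}
 =q\,\frac{\int\Tr(G^q\log G)\,d\nu}{Z}
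  -q\,\frac{\Tr(S^q\log S)}{\Tr S^q}-\log r
 =q\,\partial_q\log r-\log r .
\]
The right-hand side equals $q^2\partial_qF+q$, which is at least $q$. But
Lemmas \ref{lem_lsi} and \ref{lem_fisher} give
$\Ent(G^q)\le I(G^q)<qZ$, a contradiction.
\end{proof}

\section{From the Hessian to the KLS constant}\label{sec3}

As in \cite{K23}, we use E.~Milman's theorem \cite{M09} that every
log-concave probability measure satisfies
\begin{equation}\label{eq_milman}
 \psi_\mu^2\le C\sup\{\Var_\mu(f)\,;\ f\text{ is $1$-Lipschitz}\}.
\end{equation}
We also need a routine approximation, which is proved in the Appendix.

\begin{lemma}\label{lem_approx}
For every isotropic, log-concave $\mu$ there are regular measures
$\mu_\delta$ such that $\int g\,d\mu_\delta\to\int g\,d\mu$ as
$\delta\to0$, for all continuous $g$ of at most quadratic growth.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_kls}]
Let $\mu$ be regular and let $f$ be $1$-Lipschitz. The Brascamp--Lieb
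inequality \cite{BL} for $\nu=e^{-\vphi}dx$ reads
\begin{equation}\label{eq_BL}
 \Var_\nu(u)\le\int H^{-1}\nabla u\cdot\nabla u\,d\nu=\int|Du|^2\,d\nu .
\end{equation}
Take $u=f\circ\nabla\vphi$, whose gradient is $H\,\nabla f(\nabla\vphi)$.
By Theorem \ref{thm_moments} with $B=\id$ and $p=1+\log n$,
\[
 \Var_\mu(f)\le\int\|H\|_{op}\,d\nu
 \le\Big(\int\Tr H^p\,d\nu\Big)^{1/p}\le p\,n^{1/p}\le e(1+\log n).
\]
By Lemma \ref{lem_approx}, the bound $\Var_\mu(f)\le e(1+\log n)$ holds
for every isotropic, log-concave $\mu$. Now apply \eqref{eq_milman}.
\end{proof}

\section{Remarks}

The logarithm is intrinsic to $\|H\|_{op}$. If $\mu$ is a product of
centered exponential laws, then $\vphi(x)=\sum_i(e^{x_i}-x_i)$, and under
$\nu$ the matrix $H$ is diagonal with independent standard exponential
entries. In this non-regular example $\int\Tr H^p\,d\nu=n\,p!$ for
integer $p$, and $\int\|H\|_{op}\,d\nu=\sum_{k\le n}1/k$.

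The appeal to \eqref{eq_milman} is only a shortcut. Combined with the
final duality step of \cite[Section 4]{M26}, Theorem \ref{thm_moments}
gives the Poincar\'e inequality directly.

\begin{proposition}
If $\mu$ is isotropic and log-concave and $f\in C_c^\infty(\RR^n)$, then
\[
 \Var_\mu(f)\le 2e\big(4+\log(n+1)\big)\int|\nabla f|^2\,d\mu .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_approx} we may assume that $\mu$ is regular. Put
$U=\|H\|_{op}/(2e)$. Theorem \ref{thm_moments} and the bound
$p^p\le e^pp!$ give $\int e^U d\nu\le n+1$. Let $h\in C_c^\infty(\RR^n)$
and $w=|Dh|^2$. Apply Lemma \ref{lem_lsi} to the scalar function
$w+\delta$ and let $\delta\to0$. Together with the integrated Bochner
formula and \eqref{eq_ric}, this gives
\[
 \Ent(w)\le4\int|\Hess h|^2\,d\nu\le4\int(Lh)^2\,d\nu ,
\]
where the Hessian and its norm are Riemannian. Also
$\int w\,d\nu\le\int(Lh)^2d\nu$, by \eqref{eq_BL} and Cauchy--Schwarz.
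The variational formula for entropy now yields
\begin{align*}
 \frac1{2e}\int|\nabla h|^2d\nu\le\int Uw\,d\nu
 &\le\Ent(w)+\log(n+1)\int w\,d\nu\\
 &\le\big(4+\log(n+1)\big)\int(Lh)^2d\nu .
\end{align*}
Finally,
$\int f(\nabla\vphi)Lh\,d\nu=-\int\nabla f(\nabla\vphi)\cdot\nabla h\,d\nu$.
By completeness $L$ is essentially self-adjoint on $C_c^\infty$
\cite[Section 3.2]{BGL}, so the functions $Lh$ are dense among the
functions of mean zero in $L^2(\nu)$. The claim follows from the
Cauchy--Schwarz inequality.
\end{proof}

\section{Appendix}

\begin{proof}[Verification of \eqref{eq_MA} and \eqref{eq_ric}]
Subscripts on $\vphi,u,V$ denote partial derivatives, those of $V$ being
evaluated at $\nabla\vphi$. We write $H^{-1}=(H^{ij})$ and sum over
repeated indices. One derivative of $\log\det H=V(\nabla\vphi)-\vphi$
gives $H^{ij}\vphi_{ijk}=V_i\vphi_{ik}-\vphi_k$. It follows that
$e^\vphi\partial_i(e^{-\vphi}H^{ij})=-V_j$, so $Lu=H^{ij}u_{ij}-V_ju_j$.
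A second derivative gives
\[
 H^{ij}\vphi_{ijkl}-H^{ia}H^{jb}\vphi_{ijk}\vphi_{abl}
 =(HV''H)_{kl}+V_i\vphi_{ikl}-H_{kl}.
\]
By the symmetry of third derivatives, the subtracted term on the left is
$Q_{kl}$. This proves \eqref{eq_MA}.

Next let $v=H^{-1}\nabla u$, $T=v_k\partial_kH$ and $N=HV''H$, and write
$(A,A')=\Tr(H^{-1}AH^{-1}A')$. Then $(T,T)=Qv\cdot v$, and \eqref{eq_MA}
gives $L(H^{-1})=H^{-1}(Q+H-N)H^{-1}$. By the product rule,
\begin{align*}
 \tfrac12L|Du|^2&=v\cdot L\nabla u+(\nabla^2u,\nabla^2u)-2(\nabla^2u,T)
    +\tfrac12(Q+H-N)v\cdot v,\\
 Du\cdot DLu&=v\cdot L\nabla u-(\nabla^2u,T)-Nv\cdot v .
\end{align*}
The Riemannian Hessian is $\Hess u=\nabla^2u-T/2$. Subtracting, we obtain
\[
 \tfrac12L|Du|^2-Du\cdot DLu
 =(\Hess u,\Hess u)+\big(\tfrac12H+\tfrac12N+\tfrac14Q\big)v\cdot v .
\]
Comparison with Bochner's formula gives \eqref{eq_ric}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_approx}]
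Let $Y$ have law $\mu$, let $\xi$ be an independent standard Gaussian
vector, and put $Y_\delta=Y+\sqrt\delta\,\xi$. The density $\rho_\delta$
of $Y_\delta$ is smooth, positive and, by Pr\'ekopa's theorem,
log-concave. The function $e^{|y|^2/(2\delta)}\rho_\delta(y)$ is a
Laplace transform, hence log-convex. Thus the probability density
proportional to $e^{-\delta|y|^2/2}\rho_\delta(y)$ has a potential whose
Hessian lies between $\delta\,\id$ and $(\delta+\delta^{-1})\id$. By
dominated convergence, its mean $b_\delta$ and covariance $\Sigma_\delta$
tend to $0$ and $\id$. Its image $\mu_\delta$ under
$y\mapsto\Sigma_\delta^{-1/2}(y-b_\delta)$ is regular, and by dominated
convergence again,
\[
 \int g\,d\mu_\delta=
 \frac{\EE\big[e^{-\delta|Y_\delta|^2/2}\,
   g\big(\Sigma_\delta^{-1/2}(Y_\delta-b_\delta)\big)\big]}
 {\EE\,e^{-\delta|Y_\delta|^2/2}}\longrightarrow\EE g(Y). \qedhere
\]
\end{proof}

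\end{document}
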